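\documentclass[onecolumn,amsmath,amssymb,aps,physrev]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Om}{\overline{\Omega}_\sigma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Weak Noise Shifts the Rotation Speed of Spiral Waves Linearly at the Onset of Meandering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a law for the mean angular velocity of a stochastic spiral wave that holds to every order in the noise strength $\sigma$ and uniformly across the transition from rigid rotation to meandering. It involves a single special function, the mean of a truncated Gaussian. Below the transition it reduces to the known quadratic law, whose coefficient has a pole at onset. At onset the shift is linear in $\sigma$. Above it the quadratic law returns, with no poles at any order. Near onset, a deterministic coefficient decides whether noise speeds up or slows down the rotation, and an exactly solvable medium shows that both occur. The proof allows multiplicative and degenerate noise and assumes a spectral gap for the non-critical modes.
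\end{abstract}

\maketitle

\section{Introduction}

\noindent Spiral waves set the rhythm of many excitable media, from the Belousov--Zhabotinsky reaction to heart muscle. The tip of a rigidly rotating spiral follows a circle, whereas that of a meandering spiral traces a flower. A Hopf bifurcation leads from one to the other \cite{Barkley}. Since real media fluctuate, one would like to know how the rotation speed responds to noise in both regimes and in between.

For stable rigid spirals, Kamphuis, Kabus, Hupkes and De Coster \cite{KKHD} obtained the formal expansion
\begin{equation}\label{eq:old}
\Om=\omega_0+\sigma^2\big[\omega^{(2)}+\omega^{(2)}_{\rm od}\big]+\OO(\sigma^3),
\end{equation}
with an instantaneous term and an orbital-drift term. The latter typically diverges once meandering sets in, so they studied that regime by simulation. They left open whether orbital drift can outweigh the instantaneous term and accelerate a spiral. Rigorous work covers the stability of noisy rotating waves \cite{KMZ,vW}, the $\sigma^2$ phase drift of stable cycles and patterns \cite{GPS,AM}, and higher-order speed corrections for stable travelling waves \cite{BHH}. These results need a transverse decay rate bounded away from zero. Near bifurcations, amplitude equations give the first orders in a parameter window that shrinks with the noise \cite{BH}, and a scaling limit at the Hopf point is known in finite dimensions \cite{ADP}. The squared amplitude of the limiting oscillator has the truncated Gaussian distribution familiar from laser theory \cite{Risken}.

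Here we replace Eq.~\eqref{eq:old} by one formula that covers rigid, critical and meandering spirals. Its error is $\OO(\sigma^N)$ for any prescribed $N$, on a parameter interval independent of $\sigma$ and over exponentially long times. The main point is that the truncated Gaussian remains correct at every order. Stable modes, non-resonant terms and the state dependence of the noise only change three regular coefficients.

\section{Methods and Results}

\noindent We first state the general law [Eq.~\eqref{eq:law}] and its consequences, and then test it against an exact solution [Eq.~\eqref{eq:exact}]. The proof is in the appendices.

\subsection{Stochastic Spiral Waves near Onset}

\paragraph{Setting:}
Consider the It\^o equation
\begin{equation}\label{eq:spde}
\dd U=\big[\rho\nabla^2U+f(U;\mu)\big]\dd t+\sigma\sum_k h_k(U)\,\dd W_k,
\end{equation}
where $\rho\ge0$ is diagonal, $f$ is smooth, $\mu$ is a parameter, and the $W_k$ are independent Brownian motions. In the notation of Ref.~\cite{KKHD}, $h_k=h\sqrt Qe_k$. The domain is either a disk or annulus with Neumann conditions and symmetry group $G=SO(2)$, or the plane with $G=SE(2)$ and $f(0;\mu)=0$. We work with mild solutions in the Sobolev space $H=H^{5/4}$, normed by $\|(1-\nabla^2)^{5/8}U\|_{L^2}$. On this space $f$ acts smoothly, $G$ acts by isometries, and diffusion is contractive. We write $S_t$ for the noise-free flow.

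\begin{itemize}
\item[(H1)] The map $U\mapsto(h_k(U))_k\in\ell^2(H)$ is smooth, with derivatives bounded on bounded sets. The covariance $\sum_kh_k\otimes h_k$ is $G$-equivariant.
\end{itemize}
This includes temporal noise and homogeneous isotropic spatio-temporal noise with a smooth covariance. On the plane one takes $h(0)=0$.

\paragraph{Onset of meandering:}
We assume the standard deterministic picture.
\begin{itemize}
\item[(H2)] At $\mu=0$ there is a rigidly rotating wave $\Phi_0$ with $\|DS_t(\Phi_0)\|\le C_\eta e^{\eta t}$ for all $\eta>0$. For every $k$ there is a $C^k$ family of locally invariant center manifolds $\M_\mu$. Each is an equivariantly embedded copy of $G\times\{z\in\mathbb C:|z|\text{ small}\}$, and $z=0$ in $\M_0$ is the group orbit $G\Phi_0$. For some $\lambda>0$, while an orbit stays near $G\Phi_0$,
\[
\dist(S_tU,\M_\mu)\le Ce^{-\lambda t}\dist(U,\M_\mu).
\]
\item[(H3)] On $\M_\mu$ the shape variable obeys
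\begin{equation}\label{eq:hopf}
\dot z=X(z,\mu)=(\mu+i\nu_\mu)z-\beta_\mu|z|^2z+\OO(|z|^4),
\qquad \nu:=\nu_0>0,\quad\beta:=\operatorname{Re}\beta_0>0 .
\end{equation}
\end{itemize}
Center-manifold theory provides (H2) when the symmetry eigenvalues and the Hopf pair are separated by a gap from the remaining, stable spectrum \cite{SSW,FSSW}. Hypothesis (H3) says that the bifurcation is supercritical.

\paragraph{Angle and coefficients:}
An \emph{angle} is a smooth map $\theta$ from a neighborhood of $G\Phi_0$ to $\mathbb R/2\pi\mathbb Z$ that is unchanged by translations and increases by $\alpha$ under a rotation by $\alpha$. Nearest-point projection onto $G\Phi_0$ gives one. Let $\Theta(t)$ be the continuous lift of $\theta(U(t))$. Two angles differ by a bounded amount, so the choice does not affect the mean speed.

Let $\omega_0(\mu)$ be the angular velocity of the rigid wave $z=0$, and $\Omega_0(\mu)$ the mean angular velocity on the deterministic attractor. They agree for $\mu\le0$. For $\mu>0$ the kink
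\begin{equation}\label{eq:kink}
\Omega_0(\mu)=\omega_0(\mu)+\kappa\mu/\beta+\OO(\mu^2)
\end{equation}
defines the coefficient $\kappa$. Let $L$ be the linearization at $\Phi_0$ in the co-rotating frame. Let $\langle\cdot,\psi_{\rm m}\rangle$ be its left eigenfunctional for $i\nu$ that equals $\dd z$ on the tangent space of $\M_0$. The forcing of the meander mode is measured by
\begin{equation}
q=\sum_k|\langle h_k(\Phi_0),\psi_{\rm m}\rangle|^2 .
\end{equation}

\paragraph{Uniform expansion:}
The crossover is described by
\begin{equation}
F(x)=\frac{\int_0^\infty v\,e^{-(v-x)^2/2}\dd v}{\int_0^\infty e^{-(v-x)^2/2}\dd v}
=x+\frac{e^{-x^2/2}}{\int_{-\infty}^xe^{-v^2/2}\dd v}.
\end{equation}
Let $\tau$ be the first time at which $\dist(U(t),G\Phi_0)=\delta$.

\begin{theorem}
Assume (H1)--(H3) and $q>0$, and fix an integer $N\ge2$. There are positive constants $\mu_0,\sigma_0,\delta_0,\delta,c,C,K_0$ and real functions $a,b,m$ of $(\mu,\sigma^2)$ with the following property. Put
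\begin{equation}\label{eq:law}
\Om=a(\mu,\sigma^2)+b(\mu,\sigma^2)\,\sigma\,F\!\left(\frac{m(\mu,\sigma^2)}{\sigma}\right).
\end{equation}
Whenever $|\mu|\le\mu_0$, $0<\sigma\le\sigma_0$, $\dist(U(0),G\Phi_0)\le\delta_0$ and $\sigma^{-K_0}\le T\le e^{c/\sigma^2}$,
\begin{equation}\label{eq:error}
\mathbb P(\tau\le T)\le e^{-c/\sigma^2},\qquad
\mathbb E\left|\frac{\Theta(T\wedge\tau)-\Theta(0)}{T}-\Om\right|\le C\sigma^N .
\end{equation}
The functions $b$ and $m$ are polynomials. The function $a$ is a polynomial plus $\sum_{j<N}D_j(\mu)\sigma^{2j}$, with $D_j=\OO(|\mu|^N)$. Their leading terms are
\begin{equation}\label{eq:lead}
a=\omega_0(\mu)+\OO(\mu^2+\sigma^2),\quad
b=\kappa\sqrt{\frac q{2\beta}}+\OO(|\mu|+\sigma^2),\quad
m=\mu\sqrt{\frac2{\beta q}}+\OO(\mu^2+\sigma^2).
\end{equation}
\end{theorem}

\paragraph{Three regimes:}
We have $F(0)=\sqrt{2/\pi}$ and $F(x)=x+\OO(e^{-x^2/2})$ as $x\to\infty$. As $x\to-\infty$, $F$ has the asymptotic series $|x|^{-1}-2|x|^{-3}+\cdots$ in odd powers. For fixed $\mu\neq0$, Eq.~\eqref{eq:law} therefore expands as $\sum_j\Omega_j(\mu)\sigma^{2j}$. Taking $N$ large gives the following.
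\begin{itemize}
\item \emph{Rigid rotation.} As $\mu\uparrow0$, the quadratic coefficient is
\begin{equation}\label{eq:pole}
\Omega_1(\mu)=\frac{\kappa q}{2|\mu|}+\OO(1).
\end{equation}
\item \emph{Onset.} At $\mu=0$ the shift is linear in the noise strength, provided $\kappa\ne0$:
\begin{equation}\label{eq:linear}
\Om=\omega_0(0)+\kappa\sqrt{\frac{q}{\pi\beta}}\;\sigma+\OO(\sigma^2).
\end{equation}
\item \emph{Meandering.} For $\mu>0$ the expansion is that of $a+bm$. Every $\Omega_j(\mu)$ thus has a finite limit as $\mu\downarrow0$, even though the relaxation rate of the meander amplitude tends to zero.
\end{itemize}
With $x=\mu\sqrt{2/(\beta q)}/\sigma$ and $\tilde F(x)=F(x)-\max(x,0)$, the three regimes collapse onto
\begin{equation}\label{eq:collapse}
\Om-\Omega_0(\mu)=\kappa\sqrt{\frac q{2\beta}}\;\sigma\tilde F(x)+\OO(\sigma^2),
\end{equation}
uniformly in $\mu$. This follows from Eq.~\eqref{eq:lead}, from $a+b\max(m,0)=\Omega_0+\OO(\sigma^2)$, and from the bounds $\tilde F\le C/(1+|x|)$ and $|\tilde F'|\le C/(1+x^2)$. The derivative $F'=1-F(F-x)$ is a variance and lies in $(0,1)$. Hence $\tilde F$ is positive and has a cusp-shaped maximum at onset.

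\paragraph{Relation to orbital drift:}
Suppose that $\omega_0\ne0$ and $\nu\ne|\omega_0|$. As in Ref.~\cite{KKHD}, fix the angle by requiring the co-moving perturbation $\varphi$ of the rigid wave $\Phi$ to be orthogonal to the adjoint symmetry modes. Normalize the rotational adjoint mode $\psi_0$ against $\partial_\alpha\mathrm{Rot}_\alpha\Phi|_{\alpha=0}$. Projecting the noise-free equation onto these modes gives
\[
\dot\Theta=\omega_0+\mathcal B_{\rm od}[\varphi,\varphi]+\OO(\|\varphi\|^3),\qquad
\mathcal B_{\rm od}[\varphi,\tilde\varphi]=\tfrac12\langle f''(\Phi)[\varphi,\tilde\varphi],\psi_0\rangle .
\]
On the meander cycle $\varphi=z\phi_{\rm m}+\bar z\bar\phi_{\rm m}+\OO(|z|^2)$, where $\phi_{\rm m}$ is the Hopf eigenfunction. Averaging yields
\begin{equation}\label{eq:kappa}
\kappa=\langle f''(\Phi_0)[\phi_{\rm m},\bar\phi_{\rm m}],\psi_0\rangle .
\end{equation}
For $\mu<0$ one has $\Omega_1=\omega^{(2)}+\omega^{(2)}_{\rm od}$ (Appendix~\ref{app:outer}), so Eq.~\eqref{eq:old} is recovered with error $\OO(\sigma^4)$. The instantaneous term involves only the symmetry modes and stays bounded at onset. The pole \eqref{eq:pole} thus belongs to the orbital drift, which dominates near onset whenever $\kappa\ne0$.

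\subsection{Validation}

\noindent On the annulus $1<r<2$, with polar angle $\phi$, take two complex fields with temporal noise:
\begin{align}
\dd A&=\big[\nabla^2A+6(1-|A|^2)A+i(\omega+\kappa|Z|^2)A\big]\dd t+\sigma(\alpha_1+i\alpha_2)A\,\dd W_3,\nonumber\\
\dd Z&=\big[\nabla^2Z+(\mu+i\nu)Z-|Z|^2Z\big]\dd t+\sigma(\dd W_1+i\,\dd W_2).
\end{align}
Without noise there is an anchored rotating wave $A=R(r)e^{i(\omega t-\phi)}$, $Z=0$. It satisfies $5/6\le R^2\le1$, because these bounds give a sub- and a supersolution of the radial equation. For perturbations $A(1+v_1+iv_2)$ the linearization is self-adjoint. Its negative has the quadratic form
\[
\int R^2\Big(|\nabla v_1|^2+|\nabla v_2|^2-\frac4{r^2}v_1\partial_\phi v_2+12R^2v_1^2\Big)
\ge\int R^2\Big(|\nabla v_1|^2+\tfrac12|\nabla v_2|^2+2v_1^2\Big).
\]
The only critical modes are therefore the rotation and constant $Z$. The hypotheses hold with $\beta=1$ and $q=2$.

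With noise, states with homogeneous $Z$ and $A=R(r,t)e^{i(\Theta-\phi)}$, $R>0$, keep this form. It\^o's formula gives
\[
\dd\Theta=(\omega+\kappa|Z|^2-\alpha_1\alpha_2\sigma^2)\dd t+\sigma\alpha_2\,\dd W_3 .
\]
The process $Z$ is ergodic, with density proportional to $\exp[-(|Z|^2-\mu)^2/(2\sigma^2)]$. Hence, exactly,
\begin{equation}\label{eq:exact}
\lim_{t\to\infty}\Theta(t)/t=\omega-\alpha_1\alpha_2\sigma^2+\kappa\,\sigma F(\mu/\sigma),
\end{equation}
in agreement with Eqs.~\eqref{eq:law} and \eqref{eq:lead}. For $\omega,\kappa>0$ and $\alpha_1\alpha_2=0$, noise accelerates the wave at every $\mu$. The instantaneous term $\omega^{(2)}=-\alpha_1\alpha_2$ can also have either sign. The slowing attributed to it in Ref.~\cite{KKHD} is therefore model dependent.

\subsection{Generalisation}

\paragraph{Other observables:}
The proof applies to the time average of any smooth $G$-invariant function of $U$. The coefficients $a$ and $b$ depend on this function, while $m$ does not. Thus $m=0$ defines a noise-shifted onset common to all such measurements.

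\paragraph{Spirals far from onset:}
Let $\M$ consist of all $G$-copies of the states of a rigid or meandering solution, of any amplitude. Suppose that the two estimates in (H2) hold uniformly on $\M$, and let $\theta$ be an angle near $\M$. Then Eq.~\eqref{eq:error} holds with $\M$ in place of $G\Phi_0$ and with $\Om=\sum_{j<N}\Omega_j\sigma^{2j}$ (Appendix~\ref{app:outer}). The first correction is the isochronal drift known from Refs.~\cite{GPS,AM}.

\section{Discussion}

\noindent The onset of meandering amplifies the effect of weak noise on the rotation speed from order $\sigma^2$ to order $\sigma$. The direction of this leading effect does not depend on the noise. A spiral accelerates if $\kappa\omega_0>0$ and slows down if $\kappa\omega_0<0$, and Eq.~\eqref{eq:kink} allows the sign to be read from noise-free data.

This matters when $\omega_0$ is inferred by a linear fit in $\sigma^2$, as proposed in Ref.~\cite{KKHD}. At onset, a line through two noise levels $\sigma_1,\sigma_2$ misses $\omega_0$ by $\kappa\sqrt{q/(\pi\beta)}\,\sigma_1\sigma_2/(\sigma_1+\sigma_2)$ to leading order. Equation~\eqref{eq:collapse} is the appropriate fitting function there.

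The hypotheses limit the scope of the proof. An Archimedean spiral filling the whole plane has no spectral gap \cite{SS} and is not covered. On a large disk the near-translation modes must be damped, and $\mu_0$ and $\sigma_0$ depend on their damping. Spatially white noise and frozen heterogeneity are also excluded. We report no simulations and have not evaluated $\kappa$ for the Barkley model. Equation~\eqref{eq:kappa} reduces that task to an eigenfunction computation.

\begin{thebibliography}{99}
\bibitem{Barkley} D. Barkley, Phys. Rev. Lett. \textbf{68}, 2090 (1992).
\bibitem{KKHD} J. Kamphuis, D. Kabus, H. J. Hupkes, and T. De Coster, arXiv:2511.21710.
\bibitem{KMZ} C. Kuehn, J. MacLaurin, and G. Zucal, arXiv:2111.07096.
\bibitem{vW} J. van Winden, arXiv:2406.16642.
\bibitem{GPS} G. Giacomin, C. Poquet, and A. Shapira, J. Differential Equations \textbf{264}, 1019 (2018).
\bibitem{AM} Z. P. Adams and J. MacLaurin, arXiv:2210.10681.
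\bibitem{BHH} M. van den Bosch, C. H. S. Hamster, and H. J. Hupkes, \emph{Conditional speed and shape corrections for travelling wave solutions to stochastically perturbed reaction-diffusion systems}, preprint (2025).
\bibitem{BH} D. Bl\"omker and M. Hairer, Commun. Math. Phys. \textbf{251}, 515 (2004).
\bibitem{ADP} M. Aleandri and P. Dai Pra, arXiv:2409.01270.
\bibitem{Risken} H. Risken, Z. Phys. \textbf{186}, 85 (1965).
\bibitem{SSW} B. Sandstede, A. Scheel, and C. Wulff, J. Differential Equations \textbf{141}, 122 (1997).
\bibitem{FSSW} B. Fiedler, B. Sandstede, A. Scheel, and C. Wulff, Doc. Math. \textbf{1}, 479 (1996).
\bibitem{SS} B. Sandstede and A. Scheel, Mem. Amer. Math. Soc. \textbf{285}, no. 1413 (2023).
\bibitem{Stein} C. Stein, \emph{Approximate Computation of Expectations} (IMS, 1986).
\bibitem{PSV} G. C. Papanicolaou, D. Stroock, and S. R. S. Varadhan, \emph{Martingale approach to some limit theorems}, Duke Univ. Math. Ser. III (1977).
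\bibitem{BP} Z. Brze\'zniak and S. Peszat, CMS Conf. Proc. \textbf{28}, 55 (2000).
\bibitem{Sj} J. Sj\"ostrand, Asymptotic Anal. \textbf{6}, 29 (1992).
\bibitem{Bl} N. Bleistein, Comm. Pure Appl. Math. \textbf{19}, 353 (1966).
\end{thebibliography}

\appendix

\section{Definitions and basic estimates}

We will write the drift of $\Theta$ as a constant, plus the generator applied to a test function, plus a small remainder. This strategy comes from Stein's method \cite{Stein} and the perturbed test function method \cite{PSV}.

Replacing $z$ by $\sqrt\beta z$ and $\sigma$ by $\sigma\sqrt{\beta q/2}$, with $h_k$ rescaled accordingly, we may assume $\beta=1$ and $q=2$. Constants do not depend on $\mu$, $\sigma$, $T$ or $U(0)$. An \emph{observable} is a $G$-invariant function of $(U,\mu)$ with bounded derivatives of sufficiently high order on a uniform neighborhood of $G\Phi_0\times\{0\}$. Each step below loses finitely many derivatives and may shrink this neighborhood. The total loss depends only on $N$, which fixes $k$ in (H2). We choose $\delta$ after all steps, and take $K_0$ as large as they require.

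\paragraph{Generator:}
Write $\A_0\chi=g$ if $\chi(S_tU)-\chi(U)=\int_0^tg(S_sU)\dd s$ for small $t$. Set
\[
\A_1\chi=\tfrac12\sum_kD^2\chi[h_k,h_k],\qquad
\Gamma(\chi,\tilde\chi)=\sum_kD\chi[h_k]\,D\tilde\chi[h_k],\qquad
\A=\A_0+\sigma^2\A_1 .
\]
By (H1), $\A_1$ and $\Gamma$ map observables to observables. We replace $\theta$ by the angle $\int_0^1\theta\circ S_t\,\dd t$, using continuous lifts. Its image under $\A_0$ is $\theta\circ S_1-\theta$. So we may assume that $\A_0\theta$ and $\A_1\theta$ are observables. Time averages are measured by the seminorm
\[
[g]=\mathbb E\Big|\frac1T\int_0^{T\wedge\tau}g(U(t))\,\dd t\Big| .
\]

\begin{lemma}\label{lem:ito}
If $\chi$ and $\A_0\chi$ are observables, then $\dd\chi(U)=\A\chi\,\dd t+\sigma\sum_kD\chi[h_k]\dd W_k$ up to time $\tau$. The same formula holds for $\theta$. For $T\ge1$,
\begin{equation}\label{eq:ito}
[\A\chi]\le C\|\chi\|_{C^1}T^{-1/2}.
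\end{equation}
\end{lemma}
\begin{proof}
On the domain of $\rho\nabla^2$ we have $D\chi[\rho\nabla^2U+f(U)]=\A_0\chi$. Put $P_n=n(n-\rho\nabla^2)^{-1}$. The process $P_nU$ lies in this domain and has a strong It\^o differential. In It\^o's formula for $\chi(P_nU)$, the first-order drift is
\[
(\A_0\chi)(P_nU)+D\chi(P_nU)\big[P_nf(U)-f(P_nU)\big].
\]
The contractions $P_n$ tend strongly to the identity, so dominated convergence gives the formula. The It\^o isometry gives Eq.~\eqref{eq:ito}.
\end{proof}

\begin{lemma}\label{lem:exit}
For small $\delta$ there are $\delta_0,\mu_0>0$ such that, for $|\mu|\le\mu_0$ and initial data within $\delta_0$ of $G\Phi_0$, the deterministic orbit stays within $\delta$ of $G\Phi_0$, and $\mathbb P(\tau\le T)\le C(1+T)e^{-c/\sigma^2}$.
\end{lemma}
\begin{proof}
Extend the coordinate $z$ to an observable $\zeta$ by nearest-point projection onto $\M_\mu$. Let $w=\dist(U,\M_\mu)$, let $X_t$ be the flow of $X$, and choose $t_0$ so that $S_{t_0}$ at least halves $w$. Since $\M_\mu$ is invariant,
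\begin{equation}\label{eq:defect}
|\zeta\circ S_t-X_t\circ\zeta|\le Cw\qquad(0\le t\le t_0).
\end{equation}
For small $r_0$ and $|\mu|\le r_0^2/2$, the map $X_{t_0}$ sends $\{|z|\le r_0\}$ into $\{|z|\le r_0-cr_0^3\}$. So $S_{t_0}$ maps the tube $\{|\zeta|\le r_0,\ w\le r_0^4\}$ into itself with a positive margin. At intermediate times, orbits stay within $Cr_0\le\delta/2$ of $G\Phi_0$. For small $\mu_0$ the tube contains a fixed neighborhood of $G\Phi_0$. This proves the first claim.

By Gronwall's inequality, a noisy solution starting in the tube returns to it after time $t_0$, without reaching distance $\delta$, unless its stochastic convolution exceeds $c/\sigma$. For a contraction semigroup on a Hilbert space and an integrand bounded in Hilbert--Schmidt norm, the supremum of the convolution on $[0,t_0]$ exceeds $x$ with probability at most $Ce^{-cx^2}$ \cite{BP}. Now sum over consecutive intervals.
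\end{proof}

Decreasing $c$ gives the first bound in Eq.~\eqref{eq:error}, and $[1]\ge1/2$. By Lemma~\ref{lem:ito}, it remains to prove
\begin{equation}\label{eq:goal}
[\A\theta-\Om]\le C\sigma^N .
\end{equation}

\section{Stable modes and meander amplitude}

\begin{lemma}\label{lem:stable}
Let $n\in\mathbb Z$ and $j\ge2$.
\begin{enumerate}
\item[(i)] If an invariant $g\in C^j$ vanishes on $\M_\mu$, then $g=(\A_0+in\nu)\chi$ with $\chi$ invariant and $\|\chi\|_{C^{j-1}}\le C\|g\|_{C^j}$. This holds jointly in $(U,\mu)$, and also uniformly at each fixed $\mu$.
\item[(ii)] The coordinate $z$ extends to an observable with $\A_0z=X(z,\mu)$.
\item[(iii)] For every observable $g$ there are observables $\chi,g_1,g_2,g_3$ with
\begin{equation}\label{eq:hom}
g=\mathbf 1_{n=0}\,g(\Phi_0,0)+(\A_0+in\nu)\chi+zg_1+\bar zg_2+\mu g_3 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $\mu$ as a state variable with $\dot\mu=0$. The subexponential bound in (H2) persists, by variation of constants. Given $\eta>0$, there is thus a time $t_1$ with $\|DS_{t_1}\|\le e^{\eta t_1}$ on a uniform neighborhood of $G\Phi_0\times\{0\}$. By Lemma~\ref{lem:exit}, $\|DS_t\|\le Ce^{\eta t}$ along all orbits starting in a smaller neighborhood. Induction on the variational equations gives $\|D^jS_t\|\le Ce^{j\eta t}$. We will use
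\begin{equation}\label{eq:interp}
\|v\|_{C^{j-1}}\le C\|v\|_{C^0}^{1/j}\|v\|_{C^j}^{1-1/j},
\end{equation}
with the left side taken on a slightly smaller neighborhood. This follows from the one-dimensional inequality on segments and polarization.

(i) We have $\|g\circ S_t\|_{C^0}\le Ce^{-\lambda t}\|g\|_{C^j}$ and $\|g\circ S_t\|_{C^j}\le Ce^{j\eta t}\|g\|_{C^j}$. For $\eta<\lambda/j^2$, Eq.~\eqref{eq:interp} gives exponential decay in $C^{j-1}$. Take $\chi=-\int_0^\infty e^{in\nu t}g\circ S_t\,\dd t$.

(ii) Cut off $X-i\nu z$ outside a small disk, so that $\|D^jX_t\|\le Ce^{j\eta|t|}$ for all real $t$. Put $z_t=X_{-t}\circ\zeta\circ S_t$. Equation~\eqref{eq:defect} gives $|z_{t+s}-z_t|\le Ce^{(\eta-\lambda)t}$ for $0\le s\le t_0$, while $\|z_t\|_{C^j}\le Ce^{2j\eta t}$. For small $\eta$, Eq.~\eqref{eq:interp} shows that $z_t$ converges in $C^{j-1}$. The limit $z$ equals $\zeta$ on $\M_\mu$ and satisfies $z\circ S_t=X_t\circ z$.

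(iii) Let $\hat g(z,\mu)$ be the restriction of $g$ to $\M_\mu$. Apply (i) to $g-\hat g(z(U),\mu)$ and Taylor's formula to $\hat g$. If $n\ne0$, absorb the constant term by adding $\hat g(0,0)/(in\nu)$ to $\chi$.
\end{proof}

From now on $z$ denotes this observable, $I=|z|^2$, and $\epsilon=|\mu|+\sigma$. Differentiating $z\circ S_t=X_t\circ z$ gives $Dz(\Phi_0)=\langle\cdot,\psi_{\rm m}\rangle$. Hence $\Gamma(z,\bar z)=q=2$ at $(\Phi_0,0)$.

\begin{lemma}\label{lem:mom}
For fixed $k\ge2$ and $K_0$ large enough,
\begin{equation}\label{eq:mom}
[I^k]\le C\epsilon^k,\qquad
[I^k]\le C|\mu|^{-k}\sigma^{2k}\ \ (\mu<0),\qquad
[\mathbf 1_{I\le\mu/4}]\le C\mu^{-2k-2}\sigma^{2k}\ \ (\mu>0).
\end{equation}
\end{lemma}
\begin{proof}
On a small neighborhood, $\A_0I\le2\mu I-I^2$, $1\le\A_1I\le C$ and $\Gamma(I,I)\le CI$. Young's inequality gives $\A I^{k-1}\le-cI^k+C\epsilon^k$. For $\mu<0$ it also gives $\A I^k\le-|\mu|I^k+C|\mu|^{1-k}\sigma^{2k}$. The first two bounds follow from Eq.~\eqref{eq:ito}.

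For $\mu>0$, let $v$ be a smooth nondecreasing function with $v=0$ below $1/4$ and $v=1$ above $1/2$. Define $p$ by $p(0)=0$ and $p'(I)=\exp[-c\mu^2v(I/\mu)/\sigma^2]$. Then
\[
\A p(I)=p'(I)\big(\A_0I+\sigma^2\A_1I-\tfrac12c\mu\,v'(I/\mu)\,\Gamma(I,I)\big).
\]
On $\{I\le\mu/2\}$ we have $\A_0I\ge\mu I/2$, so $\A p\ge\sigma^2p'$ there if $c$ is small. Consequently $\A p\ge\sigma^2\mathbf 1_{I\le\mu/4}-Ce^{-c\mu^2/\sigma^2}$ everywhere. Equation~\eqref{eq:ito} gives the third bound.
\end{proof}

\section{Expansion near onset}

Fix $M\ge2$. We construct real polynomials $a,b,m$ such that
\begin{equation}\label{eq:inner}
[\A\theta-\Omega_{\rm in}]\le C\epsilon^M,\qquad\Omega_{\rm in}=a+b\,\sigma F(m/\sigma).
\end{equation}
The construction adapts semiclassical normal forms \cite{Sj} and Bleistein's change of variables for a stationary point near an endpoint \cite{Bl}.

\paragraph{Bookkeeping:}
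In multi-index notation, $z^\gamma=z^{\gamma_1}\bar z^{\gamma_2}$ and $\partial=(\partial_z,\partial_{\bar z})$. The variable $\xi=(\xi_1,\xi_2)$ stands for $\sigma^2\partial$, and $\xi\cdot z=\xi_1z+\xi_2\bar z$. We give monomials two additive degrees, with observable coefficients counting as zero:
\[
\begin{array}{c|ccccc}
 &z,\bar z&\mu&\sigma^2&\partial&\xi\\\hline
\text{weight}&1&2&4&-1&3\\
\text{index}&1&0&2&-1&1
\end{array}
\]
Consider operators that send a function $u$ on the plane to a finite sum of terms $g\,\mu^l\sigma^{2i}z^\gamma(\partial^\alpha u)(z)$, with $l,i\ge0$. Such an operator is \emph{admissible} if each term has $|\alpha|\ge1$ and index at least $0$. It is \emph{negligible} if each term also has weight at least $2M$. By the Leibniz rule, lower bounds for weight and index add under composition.

Put $\ell^2=I+\sigma^2/\epsilon$. Call $u$ \emph{tame} if $|\partial^\alpha u|\le C_\alpha\ell^{-|\alpha|}$ for $|\alpha|\ge1$. Polynomials are tame. Since $\sigma^2\le\epsilon\ell^2$ and $\ell^2\le I+\epsilon$, an admissible term of weight $w$ applied to a tame function is at most
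\[
C\epsilon^{l+i}\ell^{2i+|\gamma|-|\alpha|}\le C(I+\epsilon)^{w/2}.
\]
By Lemma~\ref{lem:mom}, a negligible operator applied to a tame function therefore has seminorm $\OO(\epsilon^M)$.

\paragraph{Reduction to the plane:}
We construct an operator $\T$ and a real rotation-invariant operator $\R$ on the plane, with polynomial coefficients, such that
\begin{equation}\label{eq:inter}
\A\T-\T\R\ \text{is negligible},\qquad \T-1\ \text{is admissible of weight}\ge2 .
\end{equation}
Call a polynomial in $(z,\bar z,\xi,\mu,\sigma^2)$ with observable coefficients \emph{allowed} if every monomial contains $\xi$ and has index at least $2$. A monomial $v=\mu^l\sigma^{2i}z^\gamma\xi^\alpha$ has angular number $n=\gamma_1-\gamma_2-\alpha_1+\alpha_2$. We seek $\Psi=\xi\cdot z+\tilde\Psi$, with $\tilde\Psi$ allowed of weight at least $6$. We also seek an allowed $r=\sum_\gamma r_\gamma(\xi)z^\gamma$ with constant coefficients and angular number zero. They should give the residual
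\begin{equation}
\mathcal E=\A\Psi+\tfrac12\Gamma(\Psi,\Psi)-\sum_\gamma r_\gamma(\xi)\,(\partial_\xi\Psi+\sigma^2\partial_\xi)^\gamma1
\end{equation}
weight at least $2M+4$.

The residual is always allowed. Indeed, $\A_0$ does not lower the degree in $z$, because $X(0,\mu)=0$. Terms from $\sigma^2\A_1$ contain $\sigma^2\xi$, and terms from $\Gamma$ are at least quadratic in $\xi$. Finally, each factor $\partial_\xi\Psi+\sigma^2\partial_\xi$ has weight and index at least $1$.

Start from $\tilde\Psi=0$ and $r=i\nu(\xi_1z-\xi_2\bar z)$, for which $\mathcal E$ has weight at least $6$. Let $gv$ be a term of $\mathcal E$ of lowest weight $w$ and angular number $n$, and take $\chi$ from Eq.~\eqref{eq:hom}. Subtract $\chi v$ from $\tilde\Psi$ and, if $n=0$, add $g(\Phi_0,0)v$ to $r$. This changes $\mathcal E$ by
\[
-\big\{(\A_0+in\nu)\chi+\mathbf 1_{n=0}\,g(\Phi_0,0)\big\}v
\]
plus terms of weight at least $w+2$. Those terms come from $X-i\nu z$, from $\sigma^2\A_1$, from $\Gamma(\Psi,\cdot)$, and from the parts of $r$ and $\Psi$ of weight at least $6$; each of these gains two units. By Eq.~\eqref{eq:hom}, the term $gv$ is replaced by terms of higher weight. Finitely many steps reach weight $2M+4$. We treat complex conjugate terms together, which keeps the resulting operators real.

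Define $\R=\sigma^{-2}\sum_\gamma z^\gamma r_\gamma(\sigma^2\partial)$. The symbol of an operator is the factor by which it multiplies $e^{\xi\cdot z/\sigma^2}$. Let $\T$ have symbol $\sum_{j\le M}(\tilde\Psi/\sigma^2)^j/j!$. The symbol of $\A\T-\T\R$ is obtained from that of $\T$ by applying
\[
e^{-\xi\cdot z/\sigma^2}\Big(\A-\sigma^{-2}\sum_\gamma r_\gamma(\xi)(\sigma^2\partial_\xi)^\gamma\Big)e^{\xi\cdot z/\sigma^2}.
\]
This operation lowers neither weight nor index, and it creates no negative power of $\sigma$ once $\xi$ is replaced by $\sigma^2\partial$. As an identity of power series in $\xi$, it maps $e^{\tilde\Psi/\sigma^2}$ to $\sigma^{-2}\mathcal E e^{\tilde\Psi/\sigma^2}$, which has weight at least $2M$. The omitted terms $j>M$ have weight above $2M$. Since $\A\T-\T\R$ also annihilates constants, Eq.~\eqref{eq:inter} follows.

\paragraph{Reduction to second order:}
Now restrict to functions of $I$. On these, $z\partial_z$ and $\bar z\partial_{\bar z}$ both act as $E=I\partial_I$, and $\partial_z\partial_{\bar z}$ acts as $\Delta=\partial_II\partial_I$. We have
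\begin{equation}\label{eq:comm}
EI=I(E+1),\qquad\Delta E=(E+1)\Delta,\qquad\Delta I=I\Delta+2E+1,\qquad I\Delta=E^2 .
\end{equation}
An invariant operator $z^\gamma\partial^\alpha$ has $\gamma_1-\alpha_1=\gamma_2-\alpha_2=:k$. It acts as $I^k(E)_{\alpha_1}(E)_{\alpha_2}$ if $k\ge0$ and as $(E)_{\gamma_1}(E)_{\gamma_2}\Delta^{-k}$ otherwise, where $(E)_j$ is the falling factorial. Hence $\R$ is a combination of monomials
\begin{equation}\label{eq:class}
\mu^l\sigma^{2i}I^kE^s\Delta^j,\qquad 1\le s+2j\le i+1 .
\end{equation}
These are admissible and have even weight. We call $s+2j$ their order. The weight-six part of $r$ comes from the terms $\mu z$ and $|z|^2z$ in Eq.~\eqref{eq:hopf} and from $q\xi_1\xi_2$. It gives
\begin{equation}\label{eq:R0}
\R=2\R_0+(\text{weight}\ge4),\qquad\R_0=\sigma^2\Delta+(\mu-I)E .
\end{equation}

Given a monomial \eqref{eq:class} of weight $w\ge4$ and order at least three, put
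\[
\mathcal V=\mu^l\sigma^{2i-2}I^kE^s\Delta^{j-1}\quad(j\ge1),\qquad
\mathcal V=\mu^l\sigma^{2i-2}I^{k+1}E^{s-2}\quad(j=0).
\]
The order of $\mathcal V$ lies between $1$ and $i-1$. By Eq.~\eqref{eq:comm}, $\R\mathcal V$ is therefore again a combination of monomials \eqref{eq:class}. Moreover, $\R_0\mathcal V$ equals the given monomial plus terms of weight $w$ and lower order. Multiplying $\R$ on the right by $1-c\mathcal V$, with a suitable real $c$, removes the monomial. It adds only terms of higher weight, or of equal weight and lower order.

Proceed by increasing weight and, within each weight, by decreasing order. We obtain a finite product $\mathcal W$ of such factors with
\begin{equation}\label{eq:second}
\R\mathcal Wp=\sigma^2P_1y'+P_2y+\text{negligible terms},\qquad y=Ip'(I).
\end{equation}
Here $P_1=2+(\text{weight}\ge2)$ and $P_2=2(\mu-I)+(\text{weight}\ge4)$ are polynomials in $(I,\mu,\sigma^2)$.

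\paragraph{Change of variables:}
We seek polynomials $J=I+\cdots$ and $Y=\frac12+\cdots$ in $(I,\mu,\sigma^2)$, and $m=\mu+\cdots$ in $(\mu,\sigma^2)$. Dots denote terms of higher weight. We require $J|_{I=0}=0$ and
\begin{equation}\label{eq:change}
P_1YJ'=1,\qquad\sigma^2P_1Y'+P_2Y=m-J
\end{equation}
up to errors of weight at least $2M$. The displayed leading terms solve these equations at lowest weight.

Next consider corrections $\delta J,\delta m$ of weight $w$ and $\delta Y$ of weight $w-2$. The first equation prescribes $2\delta Y+\delta J'$. After eliminating $\delta Y$, the second prescribes
\[
-\sigma^2\delta J''+(I-\mu)\delta J'+\delta J-\delta m .
\]
The choice $\delta J=I^k$ with $k\ge1$ produces $(k+1)I^k$ plus lower powers of $I$, and $\delta m$ supplies the constant term. The system is thus solvable at every weight.

Near the origin, $Y$, $J'$ and $J/I$ are bounded away from zero. We can make Eq.~\eqref{eq:change} exact by changing $P_1$ and $P_2$ by smooth multiples of polynomials of weight at least $2M$. This alters Eq.~\eqref{eq:second} by negligible terms, whose coefficients are smooth uniformly in $\sigma$. For $y=Y\tilde y(J)$ we then have
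\begin{equation}\label{eq:model}
\sigma^2P_1y'+P_2y=\sigma^2\tilde y'(J)-(J-m)\tilde y(J).
\end{equation}

\paragraph{Test function:}
Let $V$ be a random variable with density proportional to $e^{-(v-m)^2/(2\sigma^2)}$ on $v>0$. Its mean is $\bar J=\sigma F(m/\sigma)$. Also $\mathbb EV^j\le C_j\epsilon^j$, because these moments increase with $m$ and $m\le C\epsilon$. Put
\[
\tilde y(J)=\mathbb Ee^{-JV/\sigma^2}-1 .
\]
The integrand of $\mathbb E\{(V+J-m)e^{-JV/\sigma^2}\}$ is an exact derivative in $v$, with boundary values independent of $J$. So this expectation equals its value $\bar J-m$ at $J=0$. It follows that
\begin{equation}\label{eq:stein}
\sigma^2\tilde y'-(J-m)\tilde y=J-\bar J .
\end{equation}
From $\tilde y/J=-\mathbb E\int_0^{V/\sigma^2}e^{-Js}\dd s$ we obtain
\[
|\partial_J^j(\tilde y/J)|\le C_j\min(J^{-1},\epsilon/\sigma^2)^{j+1}\le C_j\ell^{-2j-2}.
\]
Define $p$ by $p(0)=0$ and $p'=Y\tilde y(J)/I$. Then $|p^{(j)}|\le C_j\ell^{-2j}$ for $j\ge1$, so $p(|z|^2)$ is tame. Since $\ell\ge\sigma$, the $C^1$ norm of $\T\mathcal Wp$ is bounded by a fixed power of $1/\sigma$.

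Equations~\eqref{eq:inter}, \eqref{eq:second}, \eqref{eq:model} and \eqref{eq:stein} give $\A\T\mathcal Wp=\T J-\bar J$ up to negligible terms. For large $K_0$, Eq.~\eqref{eq:ito} yields
\begin{equation}\label{eq:J}
[\T J-\sigma F(m/\sigma)]\le C\epsilon^M .
\end{equation}

\paragraph{Angular drift:}
We claim that there are polynomials $a,b$ in $(\mu,\sigma^2)$ and a function $\chi$, bounded in $C^1$, such that
\begin{equation}\label{eq:drift}
\A\theta=a+b\,\T J+\A\chi+\OO\big((I+\epsilon)^M\big).
\end{equation}
Use induction on the weight of the remainder, which is a sum of terms $gv$ with $v=\mu^l\sigma^{2i}z^\gamma$. By Eq.~\eqref{eq:hom} with $n=\gamma_1-\gamma_2$, such a term equals $\A(\chi v)+\mathbf 1_{n=0}\,g(\Phi_0,0)v$ up to higher weight. This leaves constant multiples of $\mu^l\sigma^{2i}I^k$.

For $k\ge2$, Eqs.~\eqref{eq:inter} and \eqref{eq:R0} give
\[
\A\T I^{k-1}=2(k-1)\big(-I^k+\mu I^{k-1}+(k-1)\sigma^2I^{k-2}\big)
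\]
up to higher weight and negligible terms, which lowers $k$. For $k=1$ we use that $I=\T J$ up to higher weight. Terms with $k=0$ go into $a$. This proves Eq.~\eqref{eq:drift}. Together with Eqs.~\eqref{eq:ito} and \eqref{eq:J}, it gives Eq.~\eqref{eq:inner}.

\section{Expansion away from onset}\label{app:outer}

We show that for $\mu\ne0$ there are numbers $\Omega_j(\mu)$ with
\begin{equation}\label{eq:outer}
\Big[\A\theta-\sum_{j<N}\Omega_j(\mu)\sigma^{2j}\Big]\le C|\mu|^{-K}\sigma^{2N}.
\end{equation}
The exponent $K$ depends only on $N$, and in particular not on $M$. Write $\langle g\rangle$ for the time average of $g$ on the deterministic attractor.

\begin{lemma}
Let $j\ge2N$ and $\mu\neq0$. Every invariant $g\in C^j$ can be written as
\begin{equation}\label{eq:step}
g=\langle g\rangle+\A_0\chi+e,\qquad
\|\chi\|_{C^{j-1}}+\sigma^{-2N}[e]\le C|\mu|^{-K'}\|g\|_{C^j},
\end{equation}
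on a neighborhood independent of $\mu$. Here $\chi$ and $e$ do not depend on $\sigma$, and $K'$ depends only on $j$ and $N$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stable}(i,ii) we may assume that $g$ is a function of $z$. Normalize $\|g\|_{C^j}=1$.

Let $\mu<0$. On Taylor polynomials of degree below $2N$ without constant term, differentiation along $X$ is triangular. Its diagonal entries $|\gamma|\mu+i(\gamma_1-\gamma_2)\nu_\mu$ have modulus at least $|\mu|$. Inverting it gives a polynomial $\chi$ with coefficients $\OO(|\mu|^{-K'})$ and $|e|\le C|\mu|^{-K'}I^N$. Now use the second bound in Eq.~\eqref{eq:mom}.

Let $\mu>0$. Write $z=e^{x+i\phi}$ on the forward invariant annulus $\mu/8\le I\le r_0^2$, with $r_0$ small and fixed. There $\dot\phi\ge\nu/2$. Using $\phi$ as time, Eq.~\eqref{eq:hopf} becomes $\dd x/\dd\phi=B(x,\phi)$. The derivatives of $B$ are bounded uniformly in $\mu$, and
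\[
\partial_xB\le-cI\le-c\mu/8 .
\]
So there is a unique cycle $x_*(\phi)$, and it has uniformly bounded derivatives. After time $s$, every orbit is within $C|\log\mu|e^{-c\mu s/8}$ of it. Since $\partial_xB\le0$, the variational equations bound the first $j$ derivatives of the flow by $C(1+s)^{K'}$.

The function $\tilde g=(g-\langle g\rangle)/\dot\phi$ has zero $\phi$-mean on the cycle. Hence $\tilde g_*(\phi)=\tilde g(x_*(\phi),\phi)$ has a periodic primitive. From this primitive subtract the integral of $\tilde g-\tilde g_*$ along forward orbits. The result solves $(\partial_\phi+B\partial_x)\chi=\tilde g$, that is, $\A_0\chi=g-\langle g\rangle$. By Eq.~\eqref{eq:interp} on unit squares, the integrand has $C^{j-1}$ norm at most $C\mu^{-1}(1+s)^{K'}e^{-c'\mu s}$, after increasing $K'$. Thus $\chi$ is bounded in $C^{j-1}$ by a power of $1/\mu$.

Multiply $\chi$ by a smooth function of $I/\mu$ that is $0$ below $1/6$ and $1$ above $1/4$. This cutoff and the return to Cartesian coordinates cost further fixed powers of $1/\mu$. The error $e$ is supported in $\{I\le\mu/4\}$, so the third bound in Eq.~\eqref{eq:mom} applies.
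\end{proof}

Apply the lemma repeatedly, starting with $5N$ derivatives and losing three at each step:
\begin{equation}\label{eq:rec}
g_j=\Omega_j+\A_0\chi_j+e_j,\qquad
g_0=\A_0\theta,\quad g_1=\A_1(\theta-\chi_0),\quad g_{j+1}=-\A_1\chi_j\ \ (j\ge1),
\end{equation}
where $\Omega_j=\langle g_j\rangle$. Summation gives
\[
\A\theta=\sum_{j<N}\sigma^{2j}(\Omega_j+\A\chi_j+e_j)+\sigma^{2N}g_N .
\]
Together with Eq.~\eqref{eq:ito}, this proves Eq.~\eqref{eq:outer}.

For a stable spiral far from onset, let $P$ be a period modulo $G$. The function $\chi=P^{-1}\int_0^P(t-P)\,g\circ S_t\,\dd t$ satisfies $g-\A_0\chi=P^{-1}\int_0^Pg\circ S_t\,\dd t$, which equals $\langle g\rangle$ on $\M$. The proof of Lemma~\ref{lem:stable}(i) then gives the decomposition \eqref{eq:step} with $e=0$. The proof of Lemma~\ref{lem:exit} applies to the tubes $\{\dist(U,\M)\le r_0\}$. The recursion \eqref{eq:rec} therefore proves the statement in Sec.~II\,C.

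For a stable rigid spiral $\Phi$ we may take $\chi_0=-\int_0^\infty(g_0-\omega_0)\circ S_t\,\dd t$. With the angle of Ref.~\cite{KKHD}, $g_0-\omega_0=\mathcal B_{\rm od}[\varphi,\varphi]+\OO(\|\varphi\|^3)$. Differentiating twice at $\Phi$ gives
\[
\Omega_1=\A_1\theta(\Phi)+\sum_k\int_0^\infty\mathcal B_{\rm od}\big[e^{Lt}\Pi h_k(\Phi),e^{Lt}\Pi h_k(\Phi)\big]\dd t,
\]
where $L$ is now the linearization at $\Phi$ and $\Pi$ removes the symmetry modes. These two terms are $\omega^{(2)}$ and $\omega^{(2)}_{\rm od}$.

\section{Matching}

Take $K\ge2N$ in Eq.~\eqref{eq:outer}, and then $M=2KN$ in Eq.~\eqref{eq:inner}. For $\sigma\le|\mu|$ we have $m/\mu=1+\OO(|\mu|)$. The expansions of $F$ at $\pm\infty$ give
\begin{equation}\label{eq:reexp}
\Omega_{\rm in}=\sum_{j<N}\Lambda_j(\mu)\sigma^{2j}+\OO(|\mu|^{-2N}\sigma^{2N}).
\end{equation}
Set $D_j=\Omega_j-\Lambda_j$ for $\mu\neq0$, and $D_j(0)=0$. Since $[1]\ge1/2$, Eqs.~\eqref{eq:inner}, \eqref{eq:outer} and \eqref{eq:reexp} imply
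\[
\Big|\sum_{j<N}D_j(\mu)\sigma^{2j}\Big|\le C\big(|\mu|^M+|\mu|^{-K}\sigma^{2N}\big)\qquad(\sigma\le\min(|\mu|,\sigma_0)).
\]
Evaluate this at $\sigma^2=i|\mu|^{2K}$ for $i=1,\dots,N$, and invert the Vandermonde matrix. The result is
\[
|D_j(\mu)|\le C|\mu|^{2K(N-j)-K}\le C|\mu|^K .
\]
Add $\sum_{j<N}D_j\sigma^{2j}$ to $a$, and define $\Om$ by Eq.~\eqref{eq:law}. There are two cases.
\begin{itemize}
\item If $|\mu|^K\le\sigma^N$, Eq.~\eqref{eq:inner} gives $[\A\theta-\Om]\le C(\epsilon^M+|\mu|^K)\le C\sigma^N$.
\item If $|\mu|^K>\sigma^N$, then $\sigma\le|\mu|$. Equations~\eqref{eq:outer} and \eqref{eq:reexp} give $[\A\theta-\Om]\le C|\mu|^{-K}\sigma^{2N}\le C\sigma^N$.
\end{itemize}
This proves Eq.~\eqref{eq:goal}.

It remains to identify the leading coefficients. By construction $m=\mu+\OO(\mu^2+\sigma^2)$ and
\[
\Omega_0(\mu)=a(\mu,0)+b(\mu,0)\max(m(\mu,0),0).
\]
For $\mu<0$ the left side is the smooth function $\omega_0(\mu)$. Hence $a(\mu,0)=\omega_0(\mu)+\OO(\mu^2)$ on both sides of zero. For $\mu>0$ we obtain Eq.~\eqref{eq:kink} with $\kappa=b(0,0)$. Undoing the rescaling of $z$ and $\sigma$ gives Eq.~\eqref{eq:lead} and completes the proof of the theorem. \hfill$\square$

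\end{document}
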